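\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Levi}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\setlist[enumerate]{itemsep=2mm, topsep=1mm}

\title[Unrestricted asymptotics of the Bergman kernel and metric]{Unrestricted asymptotics of the Bergman kernel and metric at flat boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

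\begin{abstract}
We find the asymptotics of the Bergman kernel, the Bergman metric and its holomorphic sectional curvature at a class of infinite type boundary points of possibly unbounded pseudoconvex domains in $\C^{n+1}$, with no restriction on the approach. The class contains points without rotational symmetry and, in $\C^2$, without convexity. In the rotationally symmetric case our hypothesis is also necessary, and we determine exactly when the known nontangential limits hold. The proofs combine scaling with the Donnelly--Fefferman estimate.
\end{abstract}
\maketitle

\section{Introduction}

The Bergman kernel and metric have known limits along cones at exponentially flat boundary points, such as the origin of $\re z_1+e^{-1/|z'|^2}=0$. Our aim is to obtain asymptotic formulae that hold along every approach, for a wider class of flat points.

Write $z=(z_1,z')\in\C\times\C^n$ and $z'=(z_2,z'')$. Throughout, $D\subset\C^{n+1}$ is a pseudoconvex domain, not necessarily bounded, such that
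\begin{equation}\label{D}
D\cap U=\{z\in U:\re z_1+P(z')<0\},\qquad U=\{|z_1|<r_0,\ |z'|<r_0\}.
\end{equation}
Here $P$ is continuous for $|z'|\le r_0$, $P(0)=0$, and $P$ is positive and $C^2$ away from $0$.

\begin{defn}
We call $P$ \emph{regularly flat} if one of the following holds.
\begin{enumerate}[label=(R\arabic*)]
\item $P=\phi\circ g$, where $g$ is $C^2$ with a nondegenerate minimum $g(0)=0$, and $\phi$ is $C^2$ for $x>0$, with $\phi'>0$ and
\begin{equation}\label{vM}
\lim_{x\to0^+}\frac{\phi(x)\phi''(x)}{\phi'(x)^2}=1.
\end{equation}
\item $n=1$, and $|z'||\nabla P|/P\to\infty$ and $P\Delta P/|\nabla P|^2\to1$ as $z'\to0$.
\end{enumerate}
\end{defn}

Condition \eqref{vM} is the von Mises condition from the theory of regular variation \cite{BGT}.

\begin{exmp}
(a) The \emph{exponentially flat} functions of \cite[first version, Definition 1.1]{J1} have the form $\phi=e^{-1/k}$, where $k$ is smooth and vanishes to finite order at $0$. They satisfy \eqref{vM}, since $\phi\phi''/\phi'^2=1-2k+k^2k''/k'^2$. So do $\exp(-\log^2x)$ and $\exp(-e^{1/x})$.

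(b) Let $g\ge0$ be \emph{any} real analytic function with an isolated zero at $0\in\C$. Then $P=e^{-1/g}$ satisfies (R2). Indeed, $g=o(|\nabla g|)$ by the \L ojasiewicz gradient inequality, so
\[
\frac{|z'||\nabla P|}{P}\ge\frac{|z'|}{g}\to\infty,\qquad
\frac{P\Delta P}{|\nabla P|^2}=1-2g+\frac{g^2\Delta g}{|\nabla g|^2}\to1.
\]
\end{exmp}

We need some notation. The Bergman kernel on the diagonal, the Bergman metric and its holomorphic sectional curvature are denoted by $\kappa_D$, $B_D$ and $H_D$. Let $\Hp$ be the left half-plane, $\Levi_f$ the Levi form of $f$, and $\psi=\log P$. For $z\in D$ near $0$ put
\[
t=-\re z_1,\qquad G_t=\{P<t\}\subset\C^n,\qquad u=\log t-\psi(z')\in(0,\infty].
\]
Thus $G_t$ is the slice of $D\cap U$ through $z$. For $0\le u\le\infty$ set
\begin{gather*}
\theta=\frac{u}{u+n+1},\qquad m_k=n+2-\theta^k,\qquad \mu=\frac{m_1}{2u+m_1},\\
\alpha=\frac{m_2}{m_1^2},\qquad \beta=\frac{2m_3}{m_1m_2}-\alpha,\qquad \gamma=\frac{3m_2m_4-2m_3^2}{m_2^3},
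\end{gather*}
and, with $Y=\mu A+W$, define the quadratic form
\[
Q_u(A,V,W)=\tfrac12(1-\mu)A^2+\alpha Y^2+2\beta YV+\gamma V^2+2\alpha\mu(1-\mu)AV.
\]
It interpolates between $Q_0=\frac{(A+V+W)^2}{n+2}$ and $Q_\infty=\frac{A^2}{2}+\frac{(V+W)^2}{n+1}$.

Our starting point is the following theorem of Jaiswal.

\begin{thm}[\cite{J1}]\label{old}
Let $D$ be smooth and bounded, and let $P=\phi(|z'|^2)$ with $\phi$ exponentially flat. Put $X=\phi^{-1}(t)$, $A_0=|\xi_1|^2/2t^2$ and $W_0=(n+1)|\xi'|^2/X$. If $z\to0$ within a region $t>\epsilon|z'|^k$, where $\epsilon,k>0$, then
\begin{equation}\label{cone}
\kappa_D(z)\sim\frac{1}{4\pi t^2\vol(G_t)},\quad B_D^2(z;\xi)\sim A_0+W_0,\quad H_D(z;\xi)\sim-\frac{2Q_\infty(A_0,0,W_0)}{(A_0+W_0)^2}.
\end{equation}
\end{thm}

In \cite{J1} this is expressed through the normal and tangential boundary distances and the corresponding components of $\xi$. In these regions they may be replaced by $t$, $\sqrt X$, $\xi_1$ and $\xi'$.

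Our main theorem removes the restriction on the approach, the boundedness and the symmetry. All statements involving $\xi$ are uniform in $\xi\in\C^{n+1}\setminus\{0\}$.

\begin{thm}\label{main}
Let $P$ be regularly flat. As $z\to0$ in $D$ in any manner,
\begin{equation}\label{kernel}
\kappa_D(z)\sim\frac{\kappa_{G_t}(z')}{4\pi t^2}\Big(1+\frac{n+1}{u}\Big).
\end{equation}
The Bergman metric is nondegenerate near $0$ and behaves as follows.
\begin{enumerate}
\item If $u\to\infty$, then $B_D(z;\xi)\sim B_{\Hp\times G_t}(z;\xi)$ and $H_D(z;\xi)-H_{\Hp\times G_t}(z;\xi)\to0$.
\item If $u$ stays bounded, then
\begin{equation}\label{BH}
B_D^2(z;\xi)\sim A+V+W,\qquad H_D(z;\xi)=-\frac{2Q_u(A,V,W)}{(A+V+W)^2}+o(1),
\end{equation}
where
\begin{equation}\label{AVW}
A=\Big(2+\frac{m_1}{u}\Big)\frac{|\xi_1|^2}{4t^2},\qquad V=m_2\frac{|\partial u(\xi)|^2}{u^2},\qquad W=m_1\frac{\Levi_\psi(\xi')}{u}.
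\end{equation}
\end{enumerate}
\end{thm}

Every sequence tending to $0$ has a subsequence of one of these two kinds. For radial $P$ the two cases merge into closed formulae.

\begin{thm}\label{radial}
Let $P=\phi(|z'|^2)$ with $\phi$ as in \textup{(R1)}, and put $\sigma=\phi^{-1}(t)-|z'|^2$. As $z\to0$ in $D$ in any manner,
\[
\kappa_D(z)\sim\frac{n!}{4\pi^{n+1}}\,\frac{\phi^{-1}(t)}{t^2\sigma^{n+1}}\Big(1+\frac{n+1}{u}\Big),
\]
and \eqref{BH} holds with $V,W$ replaced by $\widetilde V=m_2|\partial\sigma(\xi)|^2/\sigma^2$ and $\widetilde W=m_1|\xi'|^2/\sigma$. The cluster set of $H_D$ at $0$ is exactly $[-1,-2/(n+3)]$.
\end{thm}

The next theorem shows that the hypotheses are sharp. It also shows that, of the five conditions defining exponential flatness in the first version of \cite{J1}, the scaling condition \eqref{rapid} alone is necessary and sufficient for \eqref{cone}.

\begin{thm}\label{sharp}
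Let $D$ be as in \eqref{D}.
\begin{enumerate}
\item Let $P=\phi(|z'|^2)$. Then $4\pi t^2\vol(G_t)\kappa_D(-t,0)\to1$ as $t\to0^+$ if and only if
\begin{equation}\label{rapid}
\lim_{r\to0^+}\phi(rx)/\phi(r)=0\quad\text{for } 0<x<1.
\end{equation}
In that case \eqref{cone} holds whenever $z\to0$ with $|z'|^2=o(\phi^{-1}(t))$.
\item Let $P=\phi(|z'|^2)$. Then \eqref{kernel} holds along every approach if and only if \eqref{vM} holds.
\item Let $n=1$ and $|z'||\nabla P|/P\to\infty$. Then \eqref{kernel} holds along every approach if and only if $P\Delta P/|\nabla P|^2\to1$.
\end{enumerate}
\end{thm}

At strongly pseudoconvex points, the limits of the kernel, the metric and the curvature are due to H\"ormander \cite{Ho}, Diederich \cite{Di} and Klembeck \cite{Kl}. Boas, Straube and Yu \cite{BSY} found the nontangential limits at $h$-extendible points, and Ninh \cite{Ninh} treated certain tangential sequences at points of finite type.

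For radial convex exponentially flat points in $\C^2$, the scaling method, with the bidisc, the ball and an exponential tube as limit domains, goes back to Kim and Krantz \cite{KK} and Kim and Lee \cite{KL}. The latter paper states asymptotic formulae in that setting; see \cite[Section 4]{J1} for a difficulty with its proofs. Bharali \cite{Bh} proved two-sided bounds along cones for radial models in $\C^2$, and noted the obstacles in the non-radial case. Kamimoto \cite{Ka} studied model domains through Newton polyhedra.

Jaiswal extended Theorem \ref{old} to other invariants \cite{J2}. In \cite{J3} he treated normal approach on unbounded domains, for convex $\phi$ with $-1/\log\phi\sim Cx^m$. Such $\phi$ satisfy \eqref{rapid}. Shimogai \cite{Sh} extended Theorem \ref{old} to sums of radial functions of finite and infinite type. These three papers all concern nontangential approach. We do not treat boundaries that depend on $\im z_1$, nor degenerate minima of $g$ when $n\ge2$.

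Section \ref{prelim} contains the computations on model domains and the results that we quote. The three theorems are proved in Section \ref{proofs}. Section \ref{examples} gives two counterexamples and applies the method to decoupled domains.

\section{Preliminaries}\label{prelim}

For an open set $\Omega$, let $A^2(\Omega)$ be its Bergman space. Then
\[
\kappa_\Omega(z)=\sup|f(z)|^2,\qquad \kappa_\Omega(z)B_\Omega^2(z;\xi)=\sup_{f(z)=0}|\partial f(z)\xi|^2,
\]
where $f$ runs over the unit ball of $A^2(\Omega)$. Both quantities decrease as $\Omega$ grows. With $\Phi=\log\kappa_\Omega$, and subscripts denoting derivatives,
\begin{equation}\label{curv}
B_\Omega^2=\Phi_{\xi\bar\xi},\qquad H_\Omega B_\Omega^4=-\Phi_{\xi\xi\bar\xi\bar\xi}+\sum_{j,k}\Phi^{j\bar k}\Phi_{\xi\xi\bar k}\Phi_{j\bar\xi\bar\xi},
\end{equation}
where $(\Phi^{j\bar k})$ is the inverse of the complex Hessian. On a product, $\kappa$ is multiplicative, while $B^2$ and $HB^4$ are additive. The unit ball $\B\subset\C^n$ has $H=-2/(n+1)$, and $\kappa_\Hp=1/4\pi t^2$.

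We use the following principle. It follows from $|K(z,w)|^2\le\kappa(z)\kappa(w)$, Montel's theorem, and the fact that a function holomorphic in $(z,\bar w)$ is determined by its values on the diagonal.
\begin{enumerate}[label=(M)]
\item If two sequences of Bergman kernels, written in local coordinates, are uniformly bounded on the diagonal over a fixed open set, and their difference tends to $0$ pointwise there, then it tends to $0$ locally uniformly with all derivatives.
\end{enumerate}

Our model domains are
\[
S_c=\{w'\in\C^n:\psi_0(w')<c\},\quad E=\{\re w_1+e^{\psi_0(w')}<0\},\quad\text{where }\psi_0=2\re w_2+|w''|^2.
\]
They are convex and contain no complex line. The domain $S_c$ is biholomorphic to $\B$, and $\kappa_{S_c}=n!\,\pi^{-n}(c-\psi_0)^{-n-1}$.

\begin{lem}\label{model}
On $E$, with $t=-\re w_1$ and $u=\log t-\psi_0(w')$,
\[
\kappa_E(w)=\frac{n!}{4\pi^{n+1}t^2u^{n+1}}\Big(1+\frac{n+1}{u}\Big).
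\]
At the points $(-t,0)$, the relations \eqref{BH} hold with equality, for $\psi=\psi_0$.
\end{lem}

\begin{proof}
We use the Fourier--Laplace transform, as in \cite{Ha}. The domain $E$ is given by $2\re w_2<\log t-|w''|^2$. By the Paley--Wiener theorem, $A^2(E)$ consists of the functions
\[
f=\int_0^\infty e^{\tau w_2}f_\tau(w_1,w'')\,d\tau,\qquad \|f\|^2=\pi\int_0^\infty\|f_\tau\|_\tau^2\,\frac{d\tau}{\tau}<\infty,
\]
where $f_\tau$ lies in the Bergman space of $\Hp\times\C^{n-1}$ with weight $t^\tau e^{-\tau|w''|^2}$. On the diagonal, the kernel of that space is $\frac{\tau+1}{4\pi}t^{-\tau-2}(\tau/\pi)^{n-1}e^{\tau|w''|^2}$. Hence
\[
\kappa_E=\frac1{4\pi^{n+1}t^2}\int_0^\infty\tau^n(\tau+1)e^{-\tau u}\,d\tau,
\]
which is the first assertion.

Now fix a point $(-t,0)$, so that $u=\log t$. Introduce coordinates $(\zeta,v,w'')$ centred there by $w_1=t\frac{\zeta-1}{\zeta+1}$ and $v=w_2+\log(1+\zeta)$. Up to a pluriharmonic function,
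\[
\log\kappa_E=-2\log(1-|\zeta|^2)+\sum_{k\ge1}\frac{p_k}{k}\big(v+\bar v+|w''|^2-\log(1-|\zeta|^2)\big)^k,\qquad p_k=\frac{m_k}{u^k}.
\]
The vector $\xi$ has components $\eta_1=\xi_1/2t$, $\eta_2=-\partial u(\xi)$ and $\eta''=\xi''$. The terms of bidegree $(1,1)$ give
\[
B_E^2=(2+p_1)|\eta_1|^2+p_2|\eta_2|^2+p_1|\eta''|^2=A+V+W.
\]
The terms of bidegree $(2,1)$ are $p_2v(|\zeta|^2+|w''|^2)+p_3v^2\bar v$. With $T=|\eta_1|^2+|\eta''|^2$, formula \eqref{curv} gives
\begin{align*}
-\tfrac12H_EB_E^4={}&(2+p_1)|\eta_1|^4+p_2T^2+4p_3|\eta_2|^2T+3p_4|\eta_2|^4\\
&-2p_2^2|\eta_2|^2\Big(\frac{|\eta_1|^2}{2+p_1}+\frac{|\eta''|^2}{p_1}\Big)-\frac{2p_3^2}{p_2}|\eta_2|^4.
\end{align*}
Since $\mu=p_1/(2+p_1)$ and $p_1T=\mu A+W$, the right side equals $Q_u(A,V,W)$.
\end{proof}

The next lemma is needed only for the cluster set of the curvature.

\begin{lem}\label{pinch}
If $A,V,W\ge0$ and $A+V+W=1$, then $\frac1{n+3}\le Q_u(A,V,W)\le\frac12$.
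\end{lem}

\begin{proof}
Put $N=n+1\ge2$ and $d_k=(N+1)(1-\theta)^2/(Nm_k^2)$. Direct calculation gives
\[
\frac1N-\alpha=d_1,\quad \frac1N-\beta=d_1\Big(1+\frac{2N\theta}{m_2}\Big),\quad \frac1N-\gamma=d_2\Big((1+\theta)^2+\frac{2N\theta^2}{m_2}\Big).
\]
So $\alpha,\beta,\gamma\le\frac12$, and $2Q_u\le(1-\mu)A^2+(\mu A+V+W)^2+2\mu(1-\mu)AV\le(A+V+W)^2$.

For the lower bound put $c=1/(N+2)$, $d=1/N-c$ and $\rho=1-\mu$. We have $m_2\ge N$. Also $d_k/d$ is largest when $N=2$, where it equals $6(1-\theta)^2/(3-\theta^k)^2$. Therefore the three differences above, divided by $d$, are at most
\[
\frac{1-\theta}{1+2\theta},\qquad 1-\theta,\qquad (1-\theta)\Big(1+\frac\theta2\Big).
\]
Indeed, the first two bounds reduce to $13\theta^2-12\theta+3\ge0$. The third reduces to $3-\frac32\theta-12\theta^2+15\theta^3+\theta^4+\frac12\theta^5\ge0$, which holds on $[0,1]$ because $12\theta^2-15\theta^3<\frac32$.

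Since $\rho\le2\theta/(1+\theta)\le\sqrt\theta$, these three numbers are at most $1-\rho$, $1-\rho^2$ and $1-\rho^3$. Thus $\alpha\ge c+\rho d$, $\beta\ge c+\rho^2d$ and $\gamma\ge c+\rho^3d$. Writing $c=c(\rho A+Y+V)^2$, we obtain
\[
Q_u-c\ge\rho\big[(\tfrac12-c)A^2-2cA(Y+\rho V)+d(Y+\rho V)^2\big].
\]
The bracket is a square, because $(\frac12-c)d=c^2$.
\end{proof}

We quote two results. The first is a special case of the Donnelly--Fefferman estimate \cite{DF}, in the form for nonsmooth weights given by B\l ocki \cite{Bl1,Bl2}.

\begin{thm}\label{DFthm}
Let $\Omega$ be a pseudoconvex open set, and let $\varphi,h$ be plurisubharmonic on $\Omega$, with $h$ continuous and negative. Put $\Psi=-\log(-h)$. If $f$ is locally bounded and $f\bar\partial\Psi$ is $\bar\partial$-closed, then $\bar\partial v=f\bar\partial\Psi$ has a solution with
\[
\int_\Omega|v|^2e^{-\varphi}\le C_0^2\int_\Omega|f|^2e^{-\varphi},
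\]
where $C_0$ is an absolute constant.
\end{thm}

\begin{thm}[\cite{Fr,NA}]\label{squeeze}
There is $r=r(n)\in(0,1]$ with the following property. For every bounded convex domain $G\subset\C^n$ and every $p\in G$, there is an injective holomorphic map $F$ with $F(p)=0$ and $r\B\subset F(G)\subset\B$.
\end{thm}

\section{Main Results}\label{proofs}

We argue along sequences, and often omit the index $\nu$. We begin with the local shape of $\psi$.

\begin{lem}\label{shape}
Let $P$ be regularly flat.
\begin{enumerate}
\item If $0\ne p_\nu\to0$, there are polynomial automorphisms $\Lambda_\nu$ of $\C^n$, tending to $0$ locally uniformly, such that $\Lambda_\nu(0)=p_\nu$ and
\[
\psi_\nu:=\psi\circ\Lambda_\nu-\psi(p_\nu)\to\psi_0.
\]
Under \textup{(R1)} the convergence is in $C^2_{\rm loc}$. Under \textup{(R2)} it is in $C^1_{\rm loc}$, and $\Delta\psi_\nu\to0$ locally uniformly.
\item For each $\eta>0$, the function $P^\eta$ is plurisubharmonic near $0$.
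\item For small $t$, the conclusion of Theorem \ref{squeeze} holds for $G_t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Assume (R1) and put $a=\phi/\phi'$. By \eqref{vM}, $a'\to0$. So $a(0^+)$ exists, and it is $0$ because $\log\phi\to-\infty$. Hence $a(x)=o(x)$, and $a(x+a(x)y)/a(x)\to1$ locally uniformly in $y$. It follows that
\begin{equation}\label{gumbel}
\log\phi(x+a(x)y)-\log\phi(x)\to y\quad\text{in }C^2_{\rm loc}(\mathbb R)\text{ as }x\to0^+.
\end{equation}
Let $x=g(p)$ and $a=a(x)$, and let $e_2$ be the shortest vector with $\partial g(p)e_2=a$. Since $|\partial g(p)|^2$ is comparable to $x$, we have $|e_2|=o(\sqrt a)$. Choose a basis $e_3,\dots,e_{n+1}$ of $\ker\partial g(p)$ that is orthonormal for $\Levi_g/a$ at $p$. By Taylor's formula,
\[
a^{-1}\Big(g\big(p+\textstyle\sum w_je_j\big)-x\Big)-2\re\big(w_2+\Theta(w'')\big)-|w''|^2\to0\quad\text{in }C^2_{\rm loc},
\]
where $\Theta=\Theta_\nu$ is a holomorphic quadratic form with bounded coefficients. Replace $w_2$ by $w_2-\Theta(w'')$ and apply \eqref{gumbel}.

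Assume (R2), write $z$ for $z'$, and put $\Gamma=1/\psi_z$. The hypotheses say that $\Gamma(z)=o(|z|)$ and $\Gamma_{\bar z}\to0$. Let $\Lambda_\nu(w)=p+\Gamma(p)w$ and $\Gamma_\nu=\Gamma\circ\Lambda_\nu/\Gamma(p)$. Given $\epsilon>0$, apply the Cauchy--Pompeiu formula to $\Gamma$ on a fixed disc about $0$ on which $|\Gamma_{\bar z}|\le\epsilon$. For bounded $w$ this gives
\[
|\Gamma_\nu(w)-(1-w)-w\Gamma_\nu(1)|\le O(|\Gamma(p)|)+\frac\epsilon\pi\int_\C\frac{|w(w-1)|\,dA(\zeta)}{|\zeta(\zeta-1)(\zeta-w)|}.
\]
The integral is locally bounded in $w$. So $\Gamma_\nu(w)=1+c_\nu w+o(1)$ locally uniformly, for some constants $c_\nu$. Suppose $|c_\nu|\ge c>0$ along a subsequence. Then $\Gamma_\nu$ has winding number one on $|w|=3/c$, and so has a zero inside. This is impossible, since $\Gamma(p)=o(|p|)$ and $\Gamma\neq0$ off the origin. Hence $\Gamma_\nu\to1$. Now $\partial_w\psi_\nu=1/\Gamma_\nu\to1$ and $\Delta\psi_\nu=o(|\nabla\psi_\nu|^2)\to0$.

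(2) For every sequence $p_\nu$, the Levi form of $e^{\eta\psi_\nu}$ at $0$ tends to the positive form $\eta^2|\xi_2|^2+\eta|\xi''|^2$. So $P^\eta$ is plurisubharmonic in a punctured neighbourhood of $0$. It has its minimum at $0$, so the sub-mean value inequality holds there too.

(3) Under (R1), $G_t$ is convex. Under (R2), $P$ has no critical point in a punctured neighbourhood of $0$, so every component of $G_t$ contains $0$. By (2) and the maximum principle, $G_t$ is simply connected, and the Riemann mapping theorem applies.
\end{proof}

All our localizations rest on the next lemma. This way of using Theorem \ref{DFthm} is familiar from estimates involving the pluricomplex Green function; see \cite{Bl1}.

\begin{lem}\label{cut}
Let $\Omega$ and $h$ be as in Theorem \ref{DFthm}, let $0<b_1<b_2$, and put $\varepsilon=2C_0/\log(b_2/b_1)$. Let $(\omega,\omega')$ be either $(\{h>-b_2\},\{h>-b_1\})$ or $(\{h<-b_1\},\{h<-b_2\})$. There is $\chi:\Omega\to[0,1]$, equal to $1$ on $\omega'$ and to $0$ off $\omega$, with the following property. If $f\in A^2(\omega)$ and $\varphi$ is plurisubharmonic on $\Omega$, then $\chi f-v$ is holomorphic on $\Omega$ for some $v$ with
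\begin{equation}\label{cut1}
\int_\Omega|v|^2e^{-\varphi}\le\varepsilon^2\int_{\omega\setminus\omega'}|f|^2e^{-\varphi}.
\end{equation}
Moreover,
\begin{equation}\label{cut2}
\sqrt{\kappa_\omega}\le\sqrt{\kappa_\Omega}+\varepsilon\sqrt{\kappa_{\omega'}}\quad\text{on }\omega'.
\end{equation}
\end{lem}

\begin{proof}
Take $\chi=\chi_0(\Psi)$ vanishing near $\Omega\setminus\omega$, with $\chi_0$ smooth and $|\chi_0'|\le2/\log(b_2/b_1)$. Theorem \ref{DFthm}, applied to $\bar\partial(\chi f)=f\chi_0'(\Psi)\bar\partial\Psi$, gives \eqref{cut1}. Now let $\varphi=0$ and $\|f\|=1$. The Bergman projection $F$ of $\chi f$ satisfies $\|F\|\le1$ and $\|\chi f-F\|\le\varepsilon$. Since $f-F$ is holomorphic on $\omega'$, we get $|f|\le\sqrt{\kappa_\Omega}+\varepsilon\sqrt{\kappa_{\omega'}}$ there.
\end{proof}

Write $\Omega_\nu\to\Omega$ if each compact subset of $\Omega$ lies in $\Omega_\nu$ for large $\nu$, and each compact set disjoint from $\overline\Omega$ is disjoint from $\Omega_\nu$ for large $\nu$. The following lemma combines stability in the sense of Ramadanov and Boas \cite{Ra,Bo} with localization in the sense of Nikolov \cite{Ni}. It requires no control of $\Omega_\nu$ near infinity.

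\begin{lem}\label{stable}
Let $\Omega_\nu\subset\C^N$ be pseudoconvex open sets with $\Omega_\nu\to\Omega$, where $\Omega$ is a convex domain containing no complex line. Then $\kappa_{\Omega_\nu}\to\kappa_\Omega$ locally uniformly on $\Omega$, with all derivatives.
\end{lem}

\begin{proof}
Fix $p\in\Omega$. Exhausting $\Omega$ by relatively compact subdomains gives local uniform bounds and $\limsup\kappa_{\Omega_\nu}(p)\le\kappa_\Omega(p)$.

The domain $\Omega$ has $N$ supporting hyperplanes with complex linearly independent normals, so we may assume that $\Omega\subset\Hp^N$. For $\lambda>1$ close to $1$, the domain $\Omega^\lambda=p+\lambda(\Omega-p)$ contains $\overline\Omega$ and lies in $\{\re w_k<1\text{ for all }k\}$. On $\Omega^\lambda$ the function $h=-\sum\log|w_k-2|$ is negative and pluriharmonic, and it tends to $-\infty$ at infinity. Fix a ball $B\Subset\Omega$ about $p$, a number $b_1$ with $h>-b_1$ on $B$, and $b_2>b_1$. Choose $R$ so that $h<-b_2$ for $|w|\ge R$.

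For large $\nu$ we have $B\subset\Omega_\nu$ and $\Omega_\nu\cap\{|w|\le R+1\}\subset\Omega^\lambda$. The function equal to $\max(h,-b_2)$ on this intersection, and to $-b_2$ elsewhere, is therefore plurisubharmonic on $\Omega_\nu$. Apply \eqref{cut2} with the first choice of $(\omega,\omega')$. Since $B\subset\omega'\subset\omega\subset\Omega^\lambda$,
\[
\lambda^{-N}\sqrt{\kappa_\Omega(p)}=\sqrt{\kappa_{\Omega^\lambda}(p)}\le\sqrt{\kappa_{\Omega_\nu}(p)}+\varepsilon\sqrt{\kappa_B(p)}.
\]
Let $\nu\to\infty$, then $b_2\to\infty$, then $\lambda\to1$, and use (M).
\end{proof}

We can now treat the tangential sequences.

\begin{lem}\label{bounded}
Let $P$ be regularly flat, and let $q_\nu\to0$ in $D$ with $u(q_\nu)\to u_0<\infty$. Then \eqref{kernel} and \eqref{BH} hold along $q_\nu$.
\end{lem}

\begin{proof}
Take $\Lambda_\nu$ centred at $q'_\nu$, and put $z_1=i\im q_1+P(q')w_1$ and $z'=\Lambda_\nu(w')$. This leaves $t^2\kappa_D/\kappa_{G_t}$, $u$, $B_D$, $H_D$ and the quantities \eqref{AVW} unchanged. In these coordinates $q=(-e^u,0)$. On any fixed compact set, for large $\nu$, the domain is $\{\re w_1+e^{\psi_\nu}<0\}$ and the slice is $\{\psi_\nu<u\}$. If $u_0>0$, these converge to $E$ and $S_{u_0}$, and Lemmas \ref{model} and \ref{stable} give the result.

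Suppose $u_0=0$. Put $\delta=e^u-1\sim u$ and $L=\partial\psi_\nu(0)$, so that $L\to dw_2$. There are holomorphic polynomials $\pi_\nu$, with $\pi_\nu(0)=0$ and $d\pi_\nu(0)=2\delta^{-1/2}L$, such that locally uniformly
\begin{equation}\label{taylor}
\delta^{-1}\big(e^{\psi_\nu(\sqrt\delta\,\zeta')}-1\big)-|\zeta'|^2-\re\pi_\nu(\zeta')\to0.
\end{equation}
Under (R1) this is Taylor's formula. Under (R2), the difference of the first two terms has Laplacian tending to $0$. On any fixed disc it is therefore a harmonic function plus a logarithmic potential that tends to $0$ in $C^1$. Approximate the harmonic part by its Taylor polynomials, correct the constant and linear terms by $o(1)$, and let the disc grow slowly. This proves \eqref{taylor}, which also implies $\delta\pi_\nu\to0$.

In the coordinates $\zeta'=w'/\sqrt\delta$, $\zeta_1=(w_1+1)/\delta+\pi_\nu(\zeta')$, the point $q$ is $(-1,0)$ and the domains converge to $\{\re\zeta_1+|\zeta'|^2<0\}$. Let $\eta$ be the vector of $\zeta$-components of $\xi$, normalized so that $|\eta|=1$. By Lemma \ref{stable}, in the coordinates $w$,
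\[
\kappa_D(q)\sim\frac{(n+1)!}{4\pi^{n+1}u^{n+2}},\qquad B_D^2\sim(n+2)\Big(\frac{|\eta_1|^2}4+|\eta'|^2\Big),\qquad H_D\to-\frac2{n+2}.
\]
On the other hand, $\xi'=\sqrt\delta\,\eta'$ and $\xi_1=\delta\eta_1-2\sqrt\delta\,L(\eta')$. Hence $-\partial u(\xi)=\delta\eta_1/2+O(\delta^{3/2})$ and
\[
(A,V,W)=(n+2)\big(|\eta_2|^2,\ |\eta_1|^2/4,\ |\eta''|^2\big)+o(1).
\]
Since $Q_u\to Q_0$, this proves \eqref{BH}.

For the slice use the linear coordinates $(L(w')/u,\,w''/\sqrt u)$. In them $\psi_\nu/u\to\psi_0$, by Taylor's formula; only first derivatives are needed when $n=1$. So the slices converge to $S_1$. In the coordinates $w'$ their kernels at $0$ are thus asymptotic to $n!\,\pi^{-n}u^{-n-1}$, and \eqref{kernel} follows.
\end{proof}

When $u\to\infty$, the slices need not have an affine scaling limit. We compare nearby slices intrinsically instead.

\begin{lem}\label{depth}
Let $P$ be regularly flat and $y_\nu\to-\infty$. Suppose that $p_\nu$ and $\tilde p_\nu$ are at bounded Bergman distance in $\{\psi<y_\nu\}$. If $y_\nu-\psi(p_\nu)\to\infty$, then $y_\nu-\psi(\tilde p_\nu)\to\infty$.
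\end{lem}

\begin{proof}
Join the two points by curves of bounded Bergman length. If the claim fails, there is $c>0$ such that, along a subsequence, each curve contains a point where $y_\nu-\psi=c$. In the coordinates of Lemma \ref{shape} centred at that point, the domains $\{\psi<y_\nu\}$ converge to $S_c$. By Lemma \ref{stable}, their Bergman metrics converge locally uniformly to that of $S_c$, which is complete. So the curves stay in a fixed compact subset of $S_c$. Then $y_\nu-\psi$ is bounded on them, a contradiction.
\end{proof}

\begin{lem}\label{product}
Let $P$ be regularly flat, and let $q_\nu\to0$ in $D$ with $u(q_\nu)\to\infty$. Then \eqref{kernel} and Theorem \ref{main}\textup{(1)} hold along $q_\nu$.
\end{lem}

\begin{proof}
Let $r$ be as in Theorem \ref{squeeze}. By monotonicity there is $C_1$ such that, whenever $r\B\subset\Omega\subset\B$,
\begin{equation}\label{unif}
C_1^{-1}\le\kappa_\Omega\le C_1,\qquad C_1^{-1}|\xi'|\le B_\Omega(\,\cdot\,;\xi')\le C_1|\xi'|\qquad\text{on }\tfrac r2\B.
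\end{equation}
Put $t=t(q)$ and $s=\log t$. By Lemmas \ref{shape}(2) and \ref{depth}, we can choose $M=M_\nu\to\infty$ so slowly that, for large $\nu$:
\begin{enumerate}[label=(\roman*)]
\item $M\le|s|/2$, and $P^{1/M}$ is plurisubharmonic on $\{\psi<s/2\}$;
\item for every $y\in[s,s/2]$, we have $\psi<y-M$ at all points within Bergman distance $C_1$ of $q'$ in $\{\psi<y\}$.
\end{enumerate}
Let $l=\sqrt M$ and $G^\pm=\{\psi<s\pm l\}$. Choose an embedding $F$ of $G^+$ with $F(q')=0$ and $r\B\subset F(G^+)\subset\B$. We write all kernels in the coordinates $w_1=(z_1-i\im q_1)/t$ and $w'=F(z')$.

First apply Lemma \ref{cut} on $G^+$, with the second choice of $(\omega,\omega')$ and
\[
h=e^{(\psi-s-l)/M}-1,\qquad b_1=1-e^{-2l/M},\qquad b_2=\tfrac12.
\]
Then $\omega=G^-$ and $\varepsilon\to0$. By \eqref{unif} and (ii), $\omega'$ contains $F^{-1}(\frac r2\B)$, so $\kappa_{\omega'}$ is uniformly bounded on $\frac r4\B$. Hence \eqref{cut2} gives
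\begin{equation}\label{slices}
\kappa_{G^+}\le\kappa_{G_t}\le\kappa_{G^-}\le\kappa_{G^+}+o(1)\quad\text{on }\tfrac r4\B.
\end{equation}

Next let $Z=\{|w_1+1|<\frac14\}\times\frac r4\B$. Since $te^l\le\sqrt t$, the domain $D$ contains
\[
\{\re w_1<-e^{-l},\ |w_1|<e^l\}\times G^-.
\]
So $\kappa_D\le\kappa_\Hp\kappa_{G^-}+o(1)$ on $Z$.

For the opposite bound, the set $\omega=\{z\in D\cap U:|w_1-1|<e^l\}$ lies in $\Hp\times G^+$ and is relatively compact in $U$. Thus $h=\max(-\log|w_1-1|,-l)$, extended by $-l$ outside $U$, is negative and plurisubharmonic on $D$. Apply \eqref{cut2} with the first choice, $b_1=1$ and $b_2=l$. Here $\omega'$ contains $\{|w_1+1|<\frac12\}\times G^-$, so $\kappa_{\omega'}$ is uniformly bounded on $Z$. We obtain $\kappa_D\ge\kappa_\Hp\kappa_{G^+}-o(1)$ on $Z$.

By \eqref{slices} and (M), $\kappa_D-\kappa_{\Hp\times G_t}\to0$ on $Z$ with all derivatives. By \eqref{unif}, the kernel and the metric of the product are uniformly bounded below at $(-1,0)$, and each derivative of its kernel is uniformly bounded there. The lemma follows from \eqref{curv}.
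\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every sequence in $D$ tending to $0$ has a subsequence along which $u$ converges in $[0,\infty]$. Apply Lemmas \ref{bounded} and \ref{product}. In each case the rescaled metrics are uniformly positive definite, so the metric is nondegenerate near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
Put $x=|z'|^2$, $X=\phi^{-1}(t)$ and $a=\phi/\phi'$. The slice is a ball, with
\[
\kappa_{G_t}=\frac{n!\,X}{\pi^n\sigma^{n+1}},\qquad B_{G_t}^2=(n+1)\Big(\frac{|\xi'|^2}{\sigma}+\frac{|\langle\xi',z'\rangle|^2}{\sigma^2}\Big).
\]
This gives the formula for the kernel. Note also that $-\partial\sigma(\xi)=a(X)\xi_1/2t+\langle\xi',z'\rangle$.

If $u\to\infty$, then $\sigma/a(X)\to\infty$ by \eqref{gumbel}. Hence $A=(1+o(1))|\xi_1|^2/2t^2$ and $\widetilde V+\widetilde W=B_{G_t}^2+o(A+B_{G_t}^2)$. Since $Q_u\to Q_\infty$, Theorem \ref{main}(1) gives the assertion.

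If $u$ is bounded, then $\sigma=O(a(x))$ by \eqref{gumbel}. Since $u=\int_x^Xdy/a(y)$ and $a'\to0$, we get $\sigma\sim u\,a(x)$ and $a(X)/a(x)=1+o(u)$. Therefore
\[
\frac{\partial\sigma(\xi)}{a(x)}=\partial u(\xi)+o(u)\frac{|\xi_1|}{t},\qquad \frac{|\xi'|^2}{a(x)}=\Levi_\psi(\xi')+a'(x)|\partial\psi(\xi')|^2.
\]
Also $|\partial\psi(\xi')|^2/u=O(A+V)$, because $\partial\psi(\xi')=-\partial u(\xi)-\xi_1/2t$. So $\widetilde V-V$ and $\widetilde W-W$ are $o(A+\widetilde V+\widetilde W)$, and Theorem \ref{main}(2) gives the assertion.

By Lemma \ref{pinch}, all cluster values of $H_D$ lie in $[-1,-2/(n+3)]$. Each of them occurs along $z'=0$, since $A^2+2W^2/(n+1)$ takes every value in $[2/(n+3),1]$ for $A,W\ge0$ with $A+W=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $D$ is pseudoconvex, $P$ is plurisubharmonic near $0$. In the radial case $\phi(e^y)$ is therefore convex in $y$. It is positive and tends to $0$ as $y\to-\infty$. So $\phi'>0$, and $\ell(t)=\log\vol(G_t)$ is concave.

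(1) Assume \eqref{rapid}, and let $q_\nu\to0$ with $|q'|^2=o(X)$, where $X=\phi^{-1}(t)$. In the coordinates $w_1=(z_1-i\im q_1)/t$, $w'=z'/\sqrt X$, we have $D\to\Hp\times\B$ and $q\to(-1,0)$. Lemma \ref{stable} gives \eqref{cone}.

For the converse put
\[
\lambda(t)=t\ell'(t)=\frac{n\phi(X)}{X\phi'(X)},\qquad R_t(y)=\ell(ty)-\ell(t)-\lambda(t)(y-1)\le0.
\]
Let $w=z_1/t$ and $\omega=\{z\in D\cap U:|w-1|<t^{-1/2}\}$. The function $f=4e^{\lambda(t)(w+1)/2}(1-w)^{-2}$ equals $1$ at $(-t,0)$. Integrating over the slices gives $\|f\|_{L^2(\omega)}^2=t^2\vol(G_t)I(t)$, where
\[
I(t)=\int_{\Hp\cap\{|w-1|<t^{-1/2}\}}\frac{16\,e^{R_t(-\re w)}}{|1-w|^4}\,dA\le\int_\Hp\frac{16\,dA}{|1-w|^4}=4\pi.
\]
Apply \eqref{cut1} on $D$ with $b_1=1$, $b_2=\frac12\log(1/t)$ and $h=\max(-\log|w-1|,-b_2)$, extended by $-b_2$ outside $U$. To define the weight, let $\varphi_0=2\log|w+1|-4\log|w-1|$. Take $\varphi=\varphi_0$ on $D\cap U\cap\{|w+1|<\frac12\}$, $\varphi=\max(\varphi_0,-6)$ on the rest of $D\cap U$, and $\varphi=-6$ elsewhere. This is negative and plurisubharmonic on $D$, because $\varphi_0>-6$ for $|w+1|=\frac12$ and $\varphi_0<-6$ for $|w-1|\ge e^3$.

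We obtain $v$ with $\|v\|\le e^3\varepsilon\|f\|$. Near $(-t,0)$, $v$ is holomorphic and $e^{-\varphi}$ is not integrable, so $v(-t,0)=0$. Testing with $\chi f-v$ gives
\[
t^2\vol(G_t)\kappa_D(-t,0)\ge\frac{1-o(1)}{I(t)}.
\]
Our hypothesis now forces $I(t)\to4\pi$. Since $R_t$ increases on $(0,1]$, this implies $R_t(\frac14)\to0$. By concavity,
\[
0\le2\lambda(t/2)-\lambda(t)=R_t'(\tfrac12)\le-4R_t(\tfrac14)\to0.
\]
Thus $\lambda(t/2)=\lambda(t)/2+o(1)$. As $\lambda$ is locally bounded, iteration gives $\lambda(t)\to0$. So $x\phi'(x)/\phi(x)\to\infty$, and integration yields \eqref{rapid}.

(2), (3) Sufficiency is Theorem \ref{main}. For necessity, fix a small $z'\ne0$, put $t=P(z')+\delta$, and let $\delta\to0^+$. We have H\"ormander's limit
\begin{equation}\label{hor}
\delta^{n+2}\kappa_D(-t,z')\to\frac{(n+1)!}{4\pi^{n+1}}\det\big(P_{j\bar k}(z')\big).
\end{equation}
If the determinant is positive, this follows from Taylor's formula and Lemma \ref{stable}, as in Lemma \ref{bounded}. If it vanishes, compare $D$ with the subset of $U$ defined by $P+\epsilon|\cdot-z'|^2$ in place of $P$, and let $\epsilon\to0$.

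In case (2), the determinant is $\phi'^{\,n-1}(\phi'+x\phi'')$ at $x=|z'|^2$, while $\sigma\sim\delta/\phi'$ and $u\sim\delta/\phi$. By \eqref{hor}, the quotient of the two sides of \eqref{kernel} tends to
\[
\frac{\phi\phi''}{\phi'^2}+\frac{\phi}{x\phi'}.
\]
If \eqref{kernel} holds along every approach, this tends to $1$ as $x\to0$. The second term tends to $0$, by \eqref{kernel} along $z'=0$ and the proof of (1). This proves \eqref{vM}.

In case (3), in the coordinate $\zeta=P_{z_2}(z')(\,\cdot-z')/\delta$ the slices converge to $\{2\re\zeta<1\}$. So $\kappa_{G_t}(z')\sim|P_{z_2}|^2/\pi\delta^2$. Since $u\sim\delta/P$, the quotient tends to $P\Delta P/|\nabla P|^2$. This must tend to $1$ as $z'\to0$.
\end{proof}

\section{Examples}\label{examples}

Let $\phi$ be a smooth convex nondecreasing function with $\phi(0)=0$. It occurs in \eqref{D} for a smooth bounded convex domain: add to $\re z_1+\phi(|z'|^2)$ a smooth convex nondecreasing function of $|z|^2$ that vanishes near $0$ and is unbounded. So the next two examples are realized by such domains.

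\begin{exmp}
Convexity and vanishing to infinite order do not imply \eqref{cone}. Let $b\ge0$ be smooth, supported in $[1,2]$, with integral $1$. Define $\phi$ by $\phi(0)=\phi'(0)=0$ and
\[
\phi''(x)=e^{-1/x}+\sum_{k\ge1}e^{-k^2}b(4^kx).
\]
Then $\phi$ is smooth and vanishes to infinite order at $0$. At $x_k=3\cdot4^{-k}$ we have $\phi'\sim4^{-k}e^{-k^2}$ and $\phi\ge16^{-k}e^{-k^2}$, so $x_k\phi'/\phi\le3+o(1)$. By the proof of Theorem \ref{sharp}(1), the first formula in \eqref{cone} fails even along the normal.
\end{exmp}

\begin{exmp}
The nontangential formulae do not imply the unrestricted one. For
\[
\phi(x)=\exp\Big(-\frac1x+\frac{x^4}{18}\sin x^{-3}\Big)
\]
we have $\phi\phi''/\phi'^2=1-\frac12\sin x^{-3}+o(1)$. So $\phi$ is convex near $0$, and $-1/\log\phi\sim x$. It belongs to the wider class used in \cite{J3}. By Theorem \ref{sharp}, \eqref{cone} holds along cones, but \eqref{kernel} fails along some sequence.
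\end{exmp}

Finally we consider decoupled domains. Let $z'=(z^1,\dots,z^k)$ be a splitting into blocks, and let $P=\sum_jP_j$ with $P_j=\phi_j(|z^j|^2)$. Suppose that each $\phi_j$ is continuous and strictly increasing, with $\phi_j(0)=0$ and $\phi_j(rx)/\phi_j(r)\to x^{\lambda_j}$ as $r\to0^+$. Here $1\le\lambda_j\le\infty$, and $\lambda_j=\infty$ means \eqref{rapid}. If we remove $\im q_1$, divide $z_1$ by $t$, and divide $z^j$ by $\phi_j^{-1}(t)^{1/2}$, then $D$ converges to
\[
\Big\{\re w_1+\sum_{\lambda_j<\infty}|w^j|^{2\lambda_j}<0\Big\}\times\prod_{\lambda_j=\infty}\{|w^j|<1\}.
\]
By Lemma \ref{stable}, the rescaled kernel, metric and curvature at $q$ converge to those of this domain at $(-1,0)$, whenever $|q^j|^2=o(\phi_j^{-1}(t))$ for all $j$. This extends the main theorem of \cite{Sh} to unbounded domains, more general $\phi_j$ and wider regions. Under a von Mises condition, every approach can be handled.

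\begin{prop}
Suppose in addition that $\phi_j$ is $C^2$ for $x>0$, with $\phi_j'>0$ and $\phi_j\phi_j''/\phi_j'^2\to1-1/\lambda_j$. Let $q_\nu\to0$ in $D$, put $\delta=t-P(q')$, and assume that $P_j(q^j)/\delta\to c_j\in[0,\infty]$. Along a subsequence there are polynomial automorphisms $\Sigma_\nu$, with $\Sigma_\nu(q_\nu)=(-1,0)$, such that $\kappa_{\Sigma_\nu(D)}$ converges with all derivatives to the kernel of $\{\re w_1+\sum_jP_j^\infty(w^j)<0\}$. Here:
\begin{enumerate}
\item if $\lambda_j<\infty$ and $c_j<\infty$, then $P_j^\infty=|b_j+w^j|^{2\lambda_j}-c_j$, where $|b_j|^{2\lambda_j}=c_j$;
\item if $\lambda_j=\infty$ and $0<c_j<\infty$, then $P_j^\infty=c_j(e^{\psi_0(w^j)}-1)$;
\item if $c_j=\infty$, then $P_j^\infty=|w^j|^2$;
\item if $\lambda_j=\infty$ and $c_j=0$, then $P_j^\infty$ is $0$ on a ball containing $0$, or on $S_1$, and is $+\infty$ elsewhere.
\end{enumerate}
\end{prop}

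\begin{proof}
For each block we find coordinates $w^j$ centred at $q^j$, and holomorphic polynomials $\pi_j$ with $\pi_j(0)=0$ and $\delta\pi_j\to0$, such that
\[
\delta^{-1}\big(P_j-P_j(q^j)\big)-\re\pi_j\to P_j^\infty.
\]
The convergence is locally uniform, in case (4) away from the boundary of $\{P_j^\infty=0\}$. We take $\pi_j=0$ except in case (3). Put $x=|q^j|^2$ and $X=\phi_j^{-1}(\delta)$.

In case (1) take $z^j=q^j+\sqrt X\,w^j$. In case (2) use Lemma \ref{shape}.

In case (3) use Lemma \ref{shape} if $\lambda_j=\infty$, and $z^j=q^j+\sqrt x\,w^j$ otherwise. In the latter case $(\phi_j/\phi_j')'\to1/\lambda_j$, so $\phi_j(ry)/\phi_j(r)\to y^{\lambda_j}$ in $C^2_{\rm loc}(0,\infty)$. Either way, along a subsequence, $P_j/P_j(q^j)$ converges in $C^2$ near $0$ to a strictly plurisubharmonic function. Taylor's formula at the scale $(\delta/P_j(q^j))^{1/2}$, followed by a linear change, gives the claim.

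In case (4), if $x/X$ has a limit less than $1$, take $z^j=q^j+\sqrt X\,w^j$ and use \eqref{rapid}. If $x/X\to1$, put $\sigma=X-x$, and scale about $q^j$ by $\sigma/\sqrt x$ in the direction of $q^j$ and by $\sqrt\sigma$ in the orthogonal directions. Then $|z^j|^2=X+\sigma(\psi_0(w^j)-1+o(1))$. By \eqref{gumbel}, $c_j=0$ forces $\sigma\phi_j'(X)/\phi_j(X)\to\infty$. A second use of \eqref{gumbel}, with the monotonicity of $\phi_j$, gives the claim.

Now put $w_1=(z_1-i\im q_1+P(q'))/\delta+\sum_j\pi_j$. In these coordinates $D$ converges to the stated domain, which is convex and contains no complex line. Lemma \ref{stable} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bh} G. Bharali, \emph{On the growth of the Bergman metric near a point of infinite type}, J. Geom. Anal. 30 (2020); arXiv:1904.02584.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
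\bibitem{Bl1} Z. B\l ocki, \emph{The Bergman metric and the pluricomplex Green function}, Trans. Amer. Math. Soc. 357 (2005), 2613--2625.
\bibitem{Bl2} Z. B\l ocki, \emph{Cauchy--Riemann meet Monge--Amp\`ere}, Bull. Math. Sci. 4 (2014), 433--480.
\bibitem{Bo} H. P. Boas, \emph{The Lu Qi-Keng conjecture fails generically}, Proc. Amer. Math. Soc. 124 (1996), 2021--2027.
\bibitem{BSY} H. P. Boas, E. J. Straube and J. Yu, \emph{Boundary limits of the Bergman kernel and metric}, Michigan Math. J. 42 (1995), 449--461.
\bibitem{Di} K. Diederich, \emph{Das Randverhalten der Bergmanschen Kernfunktion und Metrik in streng pseudo-konvexen Gebieten}, Math. Ann. 187 (1970), 9--36.
\bibitem{DF} H. Donnelly and C. Fefferman, \emph{$L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. 118 (1983), 593--618.
\bibitem{Fr} S. Frankel, \emph{Applications of affine geometry to geometric function theory in several complex variables, I}, Proc. Sympos. Pure Math. 52, Part 2 (1991), 183--208.
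\bibitem{Ha} F. Haslinger, \emph{Bergman and Hardy spaces on model domains}, Illinois J. Math. 42 (1998), 458--469.
\bibitem{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965), 89--152.
\bibitem{J1} R. S. Jaiswal, \emph{Asymptotic behaviour of the Bergman kernel and metric}, arXiv:2311.01097.
\bibitem{J2} R. S. Jaiswal, \emph{Asymptotic behaviour of the Bergman invariant and Kobayashi metric on exponentially flat infinite type domains}, arXiv:2403.17020.
\bibitem{J3} R. S. Jaiswal, \emph{On the Bergman metric near exponentially flat infinite type boundary points}, arXiv:2607.24444.
\bibitem{Ka} J. Kamimoto, \emph{The asymptotic behavior of the Bergman kernel on pseudoconvex model domains}, arXiv:2308.08249.
\bibitem{KK} K.-T. Kim and S. G. Krantz, \emph{Complex scaling and domains with non-compact automorphism group}, Illinois J. Math. 45 (2001), 1273--1299.
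\bibitem{KL} K.-T. Kim and S. Lee, \emph{Asymptotic behavior of the Bergman kernel and associated invariants in certain infinite type pseudoconvex domains}, Forum Math. 14 (2002), 775--795.
\bibitem{Kl} P. F. Klembeck, \emph{K\"ahler metrics of negative curvature, the Bergmann metric near the boundary, and the Kobayashi metric on smooth bounded strictly pseudoconvex sets}, Indiana Univ. Math. J. 27 (1978), 275--282.
\bibitem{Ni} N. Nikolov, \emph{Localization of invariant metrics}, Arch. Math. 79 (2002), 67--73.
\bibitem{NA} N. Nikolov and L. Andreev, \emph{Boundary behavior of the squeezing functions of $\C$-convex domains and plane domains}, Internat. J. Math. 28 (2017), 1750031.
\bibitem{Ninh} Ninh Van Thu, \emph{Asymptotic behavior of the Bergman kernel and associated invariants in weakly pseudoconvex domains}, arXiv:2509.00301.
\bibitem{Ra} I. Ramadanov, \emph{Sur une propri\'et\'e de la fonction de Bergman}, C. R. Acad. Bulgare Sci. 20 (1967), 759--762.
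\bibitem{Sh} R. Shimogai, \emph{Boundary limits of the Bergman kernel and metric on generally decoupled domains of infinite type}, arXiv:2611.23976.
\end{thebibliography}

\end{document}
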